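\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\logit}{\operatorname{logit}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\lo}{\underline{m}}
\newcommand{\hi}{\overline{m}}
\newcommand{\TP}{TP$_2$}

\title{Necessary and Sufficient Conditions for the Coherence of\\ Bayesian Phase I Cancer Trial Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A dose-finding design is coherent if it never escalates after a toxicity and never de-escalates after a non-toxicity. We determine which losses make the Bayes sequential design coherent for every prior in the two-parameter logistic model. On an interval of doses, consider a continuous loss that depends on the curve through the maximum tolerated dose (MTD) and has a unique best dose. It is coherent if and only if, once dominated doses are discarded, it is minimized at the dose nearest the MTD and is convex after a change of dose scale. This condition is sufficient in every increasing dose-toxicity model. The condition of Bartroff and Lai (2011) is shown to be neither sufficient nor necessary, and an exact criterion is given for convex losses in arbitrary models. On a finite set of dose levels, no nontrivial loss is coherent for every prior. There, the continual reassessment method, overdose control and related designs are all coherent after any data if and only if the prior is totally positive of order two at each pair of adjacent levels.
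\end{abstract}

\section{Introduction}

In a Phase I cancer trial, patients are treated one after another in order to locate the \emph{maximum tolerated dose} (MTD), at which the probability of a \emph{dose limiting toxicity} (DLT) equals a target $p$. Bayesian designs choose each dose from the current posterior distribution of the dose-toxicity curve. The best known are the continual reassessment method (CRM) of O'Quigley, Pepe and Fisher (1990) and escalation with overdose control (EWOC), due to Babb, Rogatko and Zacks (1998). Clinicians will find such a design hard to accept if it raises the dose just after a DLT, or lowers it just after a patient has tolerated the treatment. Cheung (2005) called a design that makes neither move \emph{coherent}, and proved that the one-parameter CRM is coherent. Tighiouart and Rogatko (2010) did the same for EWOC in a one-parameter model whose curves are ordered by the MTD. Bartroff and Lai (2011) stated a general sufficient condition on the loss function for the two-parameter logistic model.

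Later work includes the incoherence of EWOC with an increasing feasibility bound (Wheeler, 2018), the incoherence of interval designs (Wages et al., 2020), and sufficient conditions for drug combination designs (Park and Liu, 2020). To our knowledge, the coherent losses have not been characterized. The main obstacle is that curves with different slopes cross, so a DLT need not shift the posterior distribution of the MTD downward. Section~2 shows that, for this reason, the theorem of Bartroff and Lai is false as stated. Section~3 replaces it with conditions that are both necessary and sufficient. Section~4 treats discrete dose levels, where the exact condition falls on the prior instead of the loss. The theorems are proved in the Appendix.

\section{Dose-Toxicity Models, Loss Functions and Bayes Designs}

Let $F_\theta(x)\in(0,1)$ be the probability of DLT at dose $x$, assumed continuous in $x$. Until Section~4 the dose space is $\X=[x_{\min},x_{\max}]$. The MTD $\eta=\eta(\theta)$ takes values in an interval $H\supseteq\X$. Call the model \emph{increasing} if $F_\theta(x)-p$ has the sign of $x-\eta$. This covers any parametric or nonparametric family of strictly increasing curves with MTD in $H$. The \emph{logistic model} is
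\begin{equation}\label{model}
\logit F_\theta(x)=\alpha+\beta x=\logit p+\beta(x-\eta),\qquad \theta=(\eta,\beta)\in H\times(0,\infty).
\end{equation}

A loss $\ell(\theta,x)$ is measurable in $\theta$ and continuous in $x$, and we consider priors $\Pi$ with $E_\Pi\sup_x|\ell(\theta,x)|<\infty$. A \emph{best dose} for $\theta$ minimizes $\ell(\theta,\cdot)$, and a \emph{Bayes dose} for $\Pi$ minimizes $E_\Pi\ell(\theta,\cdot)$. A \emph{Bayes design} gives every patient a Bayes dose for the current posterior, so two such designs differ only in how they break ties. Let $y_n=1$ if patient $n$ has a DLT at dose $x_n$, and $y_n=0$ otherwise. A design is coherent if, along every sequence of outcomes,
\[
x_{n+1}\le x_n\ \text{ when } y_n=1,\qquad x_{n+1}\ge x_n\ \text{ when } y_n=0.
\]
We call a \emph{loss} coherent if every prior has at least one coherent Bayes design.

Theorem~1 of Bartroff and Lai (2011) asserts coherence in model (\ref{model}) for a loss $\ell(\eta,x)$ that is convex in $x$ and has \emph{monotone differences}, meaning that $\ell(\eta,x)-\ell(\eta,x')$ is non-increasing in $\eta$ for $x>x'$.

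\bigskip
\noindent\textit{Example 1: Dosing with a safety margin.} Take $p=1/3$ and $\X=[140,425]$, as in the 5-fluorouracil trial that they study. The loss $(x-0.8\eta)^2$ is convex and has monotone differences, and its Bayes dose is $0.8E_\Pi\eta$. Put prior mass $1/2$ on each of
\[
(\eta,\beta)=\bigl(280,\ (\log4)/40\bigr),\qquad(\eta,\beta)=\bigl(320,\ (\log2)/80\bigr).
\]
Then $x_1=240$, where the two curves have DLT probabilities $1/9$ and $1/5$. After a DLT the posterior masses are $5/14$ and $9/14$, so the dose rises to $244.6$. After no DLT they are $10/19$ and $9/19$, so the dose falls to $239.2$. Both moves are incoherent.

\bigskip
\noindent\textit{Remark:} The proof of Bartroff and Lai needs $F_\theta(x)\ge F_{\theta'}(x)$ whenever $\eta<\eta'$, and verifies this with $\beta$ held fixed. The inequality fails when the slopes differ, as it does in Example~1. Their argument applies to families of curves ordered by $\eta$. Their conclusions for the posterior mean of $\eta$ and for EWOC are also correct, as the next section shows.

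\section{Coherence on an Interval of Doses}

\subsection{Losses Determined by the MTD}

A \emph{dose scale} on $[a,b]$ is a continuous, strictly increasing function $\phi$ on $[a,b]$. A loss is \emph{convex on the scale $\phi$} if $\ell(\theta,\phi^{-1}(s))$ is convex in $s$ for every $\theta$.

\begin{theorem}\label{main}
Let $\ell(\eta,x)$ be continuous on $H\times\X$, with a unique best dose $m(\eta)$ for each $\eta$. Then $\ell$ is coherent in the logistic model if and only if there is an interval $[a,b]\subseteq\X$, possibly a single point, such that
\begin{enumerate}
\item[(i)] $m(\eta)$ is the point of $[a,b]$ nearest to $\eta$, for every $\eta$;
\item[(ii)] $\ell$ is convex on some dose scale on $[a,b]$;
\item[(iii)] every dose $z\notin[a,b]$ is dominated: some $x\in[a,b]$ has $\ell(\eta,x)\le\ell(\eta,z)$ for all $\eta$.
\end{enumerate}
If these conditions hold, then for every increasing model and every prior, every Bayes design with doses in $[a,b]$ is coherent. If they fail, there is a finitely supported prior in the logistic model for which no Bayes design is coherent.
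\end{theorem}

Ordinarily $x_{\min}$ and $x_{\max}$ are each the best dose for some $\eta$. Then $[a,b]=\X$, condition (iii) is vacuous, and the coherent losses are exactly those that are minimized at the MTD and convex on some scale. In particular, squared error and the EWOC loss $\omega(\eta-x)^++(1-\omega)(x-\eta)^+$, with $0<\omega<1$, are coherent in every increasing model.

Neither assumption of Bartroff and Lai is necessary. On $H=\X=[140,425]$, the loss $|\log(x/\eta)|$ is not convex and $(x/\eta-1)^2$ does not have monotone differences, yet both are coherent. On the other hand, (i) shows that a margin of safety cannot be obtained coherently by aiming at a fraction of the MTD. It can be obtained by penalizing overdoses more heavily, as EWOC does.

\bigskip
\noindent\textit{Example 2: Symmetric losses.} Let $H=\R$ and $\ell=r(|x-\eta|)$, with $r$ continuous and strictly increasing. Then $\ell$ is coherent if and only if $r$ is convex, so no bounded loss of this form is coherent. For the necessity, let $c$ be the midpoint of $\X$ and $t>0$. By (ii), the function $\ell(c-t,\cdot)+\ell(c+t,\cdot)$ is quasi-convex. It is symmetric about $c$ and hence minimized there. Thus $r(t-h)+r(t+h)\ge2r(t)$ for $0<h\le\min(t,x_{\max}-c)$, which makes the continuous function $r$ convex.

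\bigskip
\noindent\textit{Remark:} The failures in Theorem~\ref{main} also occur for priors with smooth densities. Suppose that priors on a fixed compact set converge weakly, and that each has a coherent Bayes design. Along a subsequence the doses converge for every finite string of outcomes, and the limits form a coherent Bayes design for the limiting prior. Hence a prior with no coherent Bayes design has a whole neighborhood of such priors on that compact set.

\subsection{Convex Losses in General Models}

For convex losses there is an exact criterion that needs no uniqueness and no monotonicity of the model, and that lets the loss depend on the whole curve. Write $[\lo(\theta),\hi(\theta)]$ for the set of best doses.

\begin{theorem}\label{convex}
In any model, let $\ell(\theta,x)$ be convex on some dose scale on $\X$. Consider the designs that start at any Bayes dose and thereafter choose the Bayes dose nearest the current one. All of them are coherent, for every prior, if and only if
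\begin{equation}\label{sep}
F_\theta(x)\ge F_{\theta'}(x)\quad\text{whenever}\quad\hi(\theta)<x<\lo(\theta').
\end{equation}
\end{theorem}

For a loss $\ell(\eta,x)$ in the logistic model, (\ref{sep}) must hold for all pairs of slopes. It therefore says that $\hi(\eta)<x<\lo(\eta')$ implies $\eta\le x\le\eta'$. This is the condition missing from the theorem of Bartroff and Lai. Monotone differences give only $\eta<\eta'$, which suffices when the curves are ordered by $\eta$.

In an increasing model, (\ref{sep}) holds whenever the dose nearest the MTD is a best dose. One example, for strictly increasing curves, is $\int_{x_{\min}}^x\{F_\theta(z)-p\}\,dz$. Its Bayes dose solves $E_\Pi F_\theta(x)=p$ when that equation has a root. Another example is
\[
\gamma\{\logit p-\logit F_\theta(x)\}^++(1-\gamma)\{\logit F_\theta(x)-\logit p\}^+,\qquad0<\gamma<1,
\]
in the logistic model. Thus the inverted overdose control design of Bartroff and Lai, which is sometimes incoherent in their simulations, becomes coherent when its loss is measured on the logit scale.

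\subsection{Two Hypotheses That Cannot Be Dropped}

It is natural to ask whether convexity on some scale is necessary for all continuous losses. The next two examples, both in the logistic model with $H=\R$, show that it is not. In each, some expected loss has a strict interior local maximum, which rules out convexity on any scale.

\bigskip
\noindent\textit{Example 3: Best doses that are not unique.} Let $\X=[0,1]$ and $\ell(\eta,x)=(-\eta)^+x-(\eta-1)^+x^2$. The losses at $\eta=-1$ and $\eta=2$ sum to $x-x^2$. However, $\{F_\theta(x)-p\}\{\ell(\eta,z)-\ell(\eta,x)\}$ is nonnegative for $z>x$ and nonpositive for $z<x$. So a DLT at a Bayes dose $x$ makes no higher dose better than $x$, and a non-DLT makes no lower dose better. Hence $\ell$ is coherent.

\bigskip
\noindent\textit{Example 4: A loss that depends on the slope.} Put $u=\beta(x-\eta)$ and $F_\theta(x)=S(u)$. Let $\ell=r(u)$, where $r(u)=|u|+\varepsilon\min\{(u-1)^+,1\}$. Choose $\varepsilon>0$ with $(1+\varepsilon)p\le S(1)$ and $(1+\varepsilon)\{1-S(1)\}\le1-p$. The slopes of $r$ are successively $-1,\,1,\,1+\varepsilon,\,1$, and it follows that for all $u$ and all $v>0$,
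\[
S(u)\{r(u+v)-r(u)\}\ge pv\,r'(u+),\qquad\{1-S(u)\}\{r(u-v)-r(u)\}\ge-(1-p)v\,r'(u-).
\]
At a Bayes dose $x$ we have $E\{\beta r'(u+)\}\ge0$ if $x<x_{\max}$, and $E\{\beta r'(u-)\}\le0$ if $x>x_{\min}$. Taking $v=\beta|z-x|$ and then expectations shows, as in Example~3, that $\ell$ is coherent. Yet for any interior $x$, weights $1$ and $1+\varepsilon/2$ on $(\eta,\beta)=(x-2,1)$ and $(x+1,1)$ produce a strict local maximum at $x$.

\section{Coherence on Discrete Dose Levels}

Most trials use levels $d_1<\dots<d_K$, a setting in which Cheung (2010) reviews the theory. In this section the model is (\ref{model}) with $H=\R$, and $U_k=\alpha+\beta d_k$.

\subsection{Failure for Unrestricted Priors}

\begin{theorem}\label{impossible}
Let $\ell(\theta,d_k)$ be any real-valued loss. Suppose that the best dose is unique for a dense set of $\theta$, and is not the same for all $\theta$ in that set. Then there is a two-point prior for which no Bayes design is coherent.
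\end{theorem}

The coherence of the CRM on discrete levels, proved by Cheung (2005) for one parameter, therefore does not extend to two parameters and arbitrary priors. No nontrivial change of loss repairs it, so the prior has to be restricted.

\subsection{An Exact Condition on the Prior}

Let $g_1\le\dots\le g_{K-1}$ be functions of $\theta$, where $g_k$ is a bounded Borel function of $(U_k,U_{k+1})\in\R^2$ that is non-decreasing in each argument. The associated \emph{adjacent-level design} uses the first level $k$ with $E_\Pi g_k\ge0$, or level $K$ if there is none. It is a Bayes design for the loss $\ell(\theta,d_k)=\sum_{j<k}g_j$. The class includes the following designs.
\begin{itemize}
\item The CRM, which picks the level whose posterior mean DLT probability is closest to $p$, has $g_k=F_\theta(d_k)+F_\theta(d_{k+1})-2p$.
\item \emph{Overdose control}, which picks the highest level with $P_\Pi\{F_\theta(d_k)>p\}<\omega$, or $d_1$ if there is none, has $g_k=1\{F_\theta(d_{k+1})>p\}-\omega$.
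\item EWOC rounded to the nearest level has $g_k=1\{U_k+U_{k+1}\ge2\logit p\}-\omega$.
\end{itemize}

A law $P$ on $\R^2$ is \emph{totally positive of order two} (\TP) if
\begin{equation}\label{tp}
P(I\times J)\,P(I'\times J')\ge P(I\times J')\,P(I'\times J)
\end{equation}
for all intervals of the form $(c,d]$ with $I$ to the left of $I'$ and $J$ to the left of $J'$. This holds if $P$ has a density $\pi$ that is \TP, meaning that $\pi(u,v)\pi(u',v')\ge\pi(u,v')\pi(u',v)$ for $u<u'$ and $v<v'$; see D\"umbgen and M\"osching (2022). Say that a design is coherent \emph{after any data} if it is coherent when started from the posterior given any finite, possibly empty, set of observations at the levels $d_k$.

\begin{theorem}\label{grid}
For any prior on $(\alpha,\beta)$ with $\beta>0$, the following are equivalent.
\begin{enumerate}
\item[(a)] The prior law of $(U_k,U_{k+1})$ is \TP\ for every $k<K$.
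\item[(b)] Every adjacent-level design is coherent after any data.
\item[(c)] For all $p,\omega\in(0,1)$, overdose control is coherent after any data.
\end{enumerate}
\end{theorem}

Data at a dose between two others can make their DLT probabilities negatively dependent. The theorem rests on the fact that no patient is ever treated between two adjacent levels.

\subsection{Choice of Prior}

If $h$ is log-concave and $c_1c_2\le0$, then $h(c_1u+c_2v)$ is \TP, and products of \TP\ functions are \TP. Now $\beta$ is a positive multiple of $U_{k+1}-U_k$, and
\begin{equation}\label{affine}
\alpha+\beta z=(1-t)U_k+tU_{k+1},\qquad t=\frac{z-d_k}{d_{k+1}-d_k}.
\end{equation}
Here $t(1-t)\le0$ unless $d_k<z<d_{k+1}$. Consequently (a) holds for every density proportional to
\[
h_0(\beta)\prod_jh_j(\alpha+\beta z_j),\qquad\beta>0,
\]
in which the $h_j$ are log-concave and no $z_j$ lies strictly between adjacent levels. This includes pseudo-data priors placed at the levels. It also includes a normal prior for the logit at a reference level, with an independent slope that is exponential, truncated normal, or gamma with shape at least one. For these priors, all the designs above are coherent.

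The log-normal slope prior (Neuenschwander, Branson and Gsponer, 2008) behaves differently. Let $U_k$ be normal for some $k<K$, and let $\beta$ be independent with log-normal$(\mu,\sigma^2)$ density $h$. The mixed derivative of the log density of $(U_k,U_{k+1})$ has the sign of
\[
-(\log h)''(\beta)=-\beta^{-2}\{1+(\log\beta-\mu-1)/\sigma^2\},
\]
which is negative for large $\beta$. Hence (a) fails, and overdose control makes an incoherent move for some $p$, $\omega$ and data.

\section{Conclusion and Discussion}

On an interval of doses, coherence for every prior is a property of the loss, described exactly by Theorems~\ref{main} and~\ref{convex}. On discrete levels no nontrivial loss has that property, and Theorem~\ref{grid} gives the exact condition on the prior. All these conditions can be checked before the trial without enumerating its outcomes.

Some cases remain open. On an interval, we have not characterized coherence for losses that are convex on no scale and either depend on the slope or have several best doses. Examples~3 and~4 show that the answer must take a different form there. The data in Theorem~\ref{grid} are arbitrary, so a particular design with a prior violating (a) may never reach the data that make it incoherent. We have also not treated cohorts with mixed outcomes, limits on dose skipping, or the look-ahead design of Bartroff and Lai.

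\section*{Appendix}

Reversing the dose axis while exchanging $F$ with $1-F$ and $p$ with $1-p$ interchanges the two requirements of coherence. In the proofs of Theorems~\ref{main} and~\ref{convex} we use this symmetry to treat only one of each pair of mirror-image assertions.

Suppose that $\ell$ is convex on the scale $\phi$ on $[a,b]$, and that $x\in[a,b)$ is a Bayes dose for $\Pi$. For $x<z\le b$ put
\[
D_z(\theta)=\frac{\ell(\theta,z)-\ell(\theta,x)}{\phi(z)-\phi(x)}.
\]
As $z\downarrow x$, $D_z$ decreases to a limit $D$. Since $E_\Pi D_z\ge0$, monotone convergence shows that $D$ is integrable and $E_\Pi D\ge0$. If some constant $q\ge0$ satisfies $\{F_\theta(x)-q\}D(\theta)\ge0$ almost surely, then
\begin{equation}\label{pivot}
E_\Pi\{F_\theta(x)D_z\}\ge E_\Pi\{F_\theta(x)D\}\ge qE_\Pi D\ge0.
\end{equation}
The left side has the sign of the expected loss at $z$ minus that at $x$, computed after a DLT at $x$.

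\bigskip
\noindent\textit{Proof of Theorem~\ref{main}: sufficiency.} By (iii), every distribution has a Bayes dose in $[a,b]$. Let $x\in[a,b)$ be one, the case $x=b$ being trivial after a DLT, and let $x<z\le b$. If $\eta>x$, then $m(\eta)>x$ by (i), so $D<0$ and $F_\theta(x)<p$. If $\eta\le x$, then $m(\eta)\le x$, so $D\ge0$, $D_z>0$ and $F_\theta(x)\ge p$. Thus (\ref{pivot}) holds with $q=p$. Its middle inequality is strict if $\Pi(\eta>x)>0$, and otherwise its left side is positive because $D_z>0$. After a DLT, every higher dose in $[a,b]$ is therefore strictly worse than $x$. \qed

\bigskip
\noindent\textit{Proof of Theorem~\ref{main}: necessity.} Assume only that every finitely supported prior has a coherent Bayes design. Below, $G$ denotes a nonzero finite measure on $H$ with finite support, and $\delta_\eta$ is a unit mass at $\eta$. Let $R_G(x)=\int\ell(\eta,x)\,dG(\eta)$, and let $M(G)$ be its set of minimizers on $\X$. We often use the fact that if $R_n\to R$ uniformly, then limit points of minimizers of $R_n$ minimize $R$.

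\medskip
\noindent\textit{Step 1. Let $G'=G+t\delta_\eta$ with $t>0$. Then}
\begin{equation}\label{remove}
\max M(G')<\eta\quad\Longrightarrow\quad\min M(G)\le\max M(G').
\end{equation}
Put $c=\max M(G')$. Form a prior by giving the atoms of $G$ slope $1/n$, giving the added atom slope $n$, and normalizing. The first dose lies in $M(G')$, so $x_1\le c<\eta$. As $n\to\infty$, uniformly in $x_1\le c$, the DLT probability tends to $p$ on the atoms of $G$ and to $0$ on the added atom. The unnormalized posterior expected loss after a DLT thus tends uniformly to $pR_G$. By coherence it has a minimizer that is at most $c$, and so does $R_G$.

\medskip
\noindent\textit{Step 2. Condition (i) holds with $a=\inf m$ and $b=\sup m$.}
Suppose that $m(\eta)<\eta$. Apply (\ref{remove}) with $G=\delta_{\eta'}$ and let $t\to\infty$. Since $\max M(G')\to m(\eta)$, we obtain $m(\eta')\le m(\eta)$ for every $\eta'$. So $m(\eta)<\eta$ implies $m(\eta)=b$. By symmetry, $m(\eta)>\eta$ implies $m(\eta)=a$. These two implications give (i). If $a=b$, then (ii) and (iii) are immediate, so assume that $a<b$.

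\medskip
\noindent\textit{Step 3. The set $N(G)=M(G)\cap[a,b]$ is nonempty.}
Give all atoms of $G$ slope $1$, and follow a coherent Bayes design along an unbroken run of DLTs. For $\eta'>\eta$, the ratio $F_{(\eta',1)}(x)/F_{(\eta,1)}(x)$ is bounded by a constant less than $1$ on $\X$. The posterior therefore concentrates on the smallest atom $\eta_0$, and the doses converge to $m(\eta_0)\ge a$. They are non-increasing, so $x_1\ge a$. By symmetry $x_1\le b$.

\medskip
\noindent\textit{Step 4. The set $N(G)$ is an interval.}
Otherwise there are $u<v$ in $N(G)$ with no point of $M(G)$ between them. Since $u$ is the unique minimizer of $\ell(u,\cdot)$, continuity lets us choose $\eta\in(u,v)$ so close to $u$ that
\begin{equation}\label{near}
\ell(\eta,u)<\ell(\eta,z)\quad\text{for all }z\in[v,x_{\max}].
\end{equation}
Because $u$ minimizes $R_G$, every $z\in M(G+t\delta_\eta)$ satisfies $\ell(\eta,z)\le\ell(\eta,u)$. A limit point of such $z$ as $t\downarrow0$ satisfies the same inequality and lies in $M(G)$. By (\ref{near}) it is less than $v$, hence at most $u$. So we may fix $t>0$ with $\max M(G+t\delta_\eta)<\eta$. For small $\varepsilon>0$ we then also have $\max M(G+\varepsilon\delta_v+t\delta_\eta)<\eta$. Now (\ref{remove}) gives $\min M(G+\varepsilon\delta_v)<\eta$. But $v$ minimizes $R_G$ and uniquely minimizes $\ell(v,\cdot)$, so $M(G+\varepsilon\delta_v)=\{v\}$. This contradicts $\eta<v$.

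\medskip
\noindent\textit{Step 5. On $[a,b]$, $R_G$ decreases strictly to the left of $N(G)$ and increases strictly to its right.}
This is the order-sensitivity argument for scoring functions (Nau, 1985; Bellini and Bignozzi, 2015; Fissler and Ziegel, 2019). Let $\max N(G)<x<z\le b$ and $G_\lambda=(1-\lambda)G+\lambda\delta_z$. The sets
\[
\{\lambda:\min N(G_\lambda)\le x\}\quad\text{and}\quad\{\lambda:\max N(G_\lambda)\ge x\}
\]
are closed and cover $[0,1]$. The first contains $0$ and the second contains $1$, so they meet at some $\lambda$. By Step~4, $x\in N(G_\lambda)$, which forces $0<\lambda<1$. Hence
\[
(1-\lambda)\{R_G(z)-R_G(x)\}\ge\lambda\{\ell(z,x)-\ell(z,z)\}>0.
\]
Write $f_\eta=\ell(\eta,\cdot)$. In particular, $f_a$ is strictly increasing and $f_b$ is strictly decreasing on $[a,b]$.

\medskip
\noindent\textit{Step 6. Condition (ii) holds.}
This step is a derivative-free relative of the ratio condition of Quah and Strulovici (2012) and of the monotone representation of Barczy and P\'ales (2024). Fix $x<y<z$ in $[a,b]$. The points $\bigl(R_G(y)-R_G(x),\,R_G(z)-R_G(y)\bigr)$ form a convex cone in $\R^2$. By Step~5 it misses the open quadrant $(0,\infty)\times(-\infty,0)$. A separating line gives $\lambda,\mu\ge0$, not both zero, such that
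\[
\mu\{f_\eta(z)-f_\eta(y)\}\ge\lambda\{f_\eta(y)-f_\eta(x)\}\quad\text{for all }\eta.
\]
Taking $\eta=a$ shows that $\mu>0$, and taking $\eta=b$ then shows that $\lambda>0$.

Given $a=z_0<\dots<z_n=b$, we thus have constants $c_i>0$ with
\[
f_\eta(z_{i+1})-f_\eta(z_i)\ge c_i\{f_\eta(z_i)-f_\eta(z_{i-1})\}\quad\text{for all }\eta.
\]
Define $\phi$ at these points by $\phi(a)=0$, $\phi(b)=1$ and $\phi(z_{i+1})-\phi(z_i)=c_i\{\phi(z_i)-\phi(z_{i-1})\}$. The successive slopes of each $f_\eta$ with respect to $\phi$ are non-decreasing. So for all $\eta$ and all $x<y<z$ among these points,
\begin{equation}\label{three}
\{\phi(z)-\phi(y)\}\{f_\eta(y)-f_\eta(x)\}\le\{\phi(y)-\phi(x)\}\{f_\eta(z)-f_\eta(y)\}.
\end{equation}
These inequalities, monotonicity of $\phi$, and its two boundary values are closed conditions on the compact product space $[0,1]^{[a,b]}$. Any finite number of them can be met together. Hence some non-decreasing $\phi$ with $\phi(a)=0$ and $\phi(b)=1$ satisfies (\ref{three}) throughout $[a,b]$.

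It remains to show that $\phi$ is a dose scale. Suppose that $\phi(u)=\phi(v)$ with $u<v$. Then $\phi(v)=1$, either because $v=b$ or by (\ref{three}) for $f_a$ at $(u,v,b)$. Likewise $\phi(u)=0$, either because $u=a$ or by (\ref{three}) for $f_b$ at $(a,u,v)$. This contradiction shows that $\phi$ is strictly increasing. Next, for $u<v$, applying (\ref{three}) to $f_a$ at $(a,u,v)$ and to $f_b$ at $(u,v,b)$ gives
\[
\phi(v)-\phi(u)\le\frac{f_a(v)-f_a(u)}{f_a(u)-f_a(a)}\quad(u>a),\qquad
\phi(v)-\phi(u)\le\frac{f_b(u)-f_b(v)}{f_b(v)-f_b(b)}\quad(v<b).
\]
So $\phi$ is continuous on $(a,b]$ and on $[a,b)$. Finally, (\ref{three}) says that every $f_\eta\circ\phi^{-1}$ is convex.

\medskip
\noindent\textit{Step 7. Condition (iii) holds.}
Fix $z\notin[a,b]$ and a finite set $T\subset H$. For $s\in[0,1]$ and a probability measure $G$ on $T$, the function $R_G(\phi^{-1}(s))-R_G(z)$ is continuous, convex in $s$ and affine in $G$. By Step~3, its minimum over $s$ is nonpositive for each $G$. The minimax theorem gives $x\in[a,b]$ with $\ell(\eta,x)\le\ell(\eta,z)$ for all $\eta\in T$. By compactness of $[a,b]$, one $x$ serves for all $\eta\in H$. \qed

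\bigskip
\noindent\textit{Proof of Theorem~\ref{convex}.} Assume (\ref{sep}), and let $x<x_{\max}$ be a Bayes dose. If $D(\theta)>0>D(\theta')$, then $\hi(\theta)\le x<\lo(\theta')$. Applying (\ref{sep}) at doses decreasing to $x$ gives $F_\theta(x)\ge F_{\theta'}(x)$. Hence (\ref{pivot}) holds with $q=\sup\{F_{\theta'}(x):D(\theta')<0\}$, taken as $0$ if the set is empty. After a DLT, the interval of Bayes doses therefore contains a point not exceeding $x$. Its point nearest to $x$ does not exceed $x$ either.

Conversely, suppose that $\hi(\theta)<x<\lo(\theta')$ and $F_\theta(x)<F_{\theta'}(x)$. The right derivatives at $x$ on the scale $\phi$ are finite and satisfy $D(\theta)>0>D(\theta')$. Choose the prior on $\{\theta,\theta'\}$ with $E_\Pi D=0$, so that $x$ is a Bayes dose. A DLT at $x$ increases the weight of $\theta'$ and makes the expected right derivative negative. Every Bayes dose for the posterior then exceeds $x$. \qed

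\bigskip
\noindent\textit{Proof of Theorem~\ref{impossible}.} Let $m(\theta)$ be the best dose on the given dense set. Choose a countable dense subset $\Theta_0$ on which $m$ is not constant and every $U_k$ is one-to-one. This can be done inductively, since each new point need only avoid finitely many lines in the $(\alpha,\beta)$ plane. To begin, take two points with different $m$ and a third point off all their lines, and pair the third with one of the two whose $m$ differs from its own.

Suppose that every two-point prior on $\Theta_0$ has a coherent Bayes design, and fix one for each. Let $d_j$ be the lowest dose that any of these designs ever gives. Once a design is at $d_j$, a run of DLTs keeps it there while the posterior concentrates on one atom. So $A=\{\theta\in\Theta_0:m(\theta)=d_j\}$ is nonempty, as is $B=\Theta_0\setminus A$.

Take $\theta\in A$ and $\theta'\in B$, and put weight $\lambda$ on $\theta'$. The function $\min_{i\ne j}E\{\ell(\cdot,d_i)-\ell(\cdot,d_j)\}$ is concave in $\lambda$, positive at $0$ and negative at $1$. Hence there is $\lambda_0\in(0,1)$ such that the designs use $d_j$ when $\lambda<\lambda_0$ and a higher dose when $\lambda>\lambda_0$. In particular $j<K$.

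If $U_j(\theta')>U_j(\theta)$, a DLT carries a weight just below $\lambda_0$ to one above it, forcing an escalation. So $U_j(\theta')\le U_j(\theta)$. If now $U_{j+1}(\theta')>U_{j+1}(\theta)$, linearity in the dose gives $U_i(\theta')>U_i(\theta)$ for all $i>j$. A non-DLT at any such level then carries a weight just above $\lambda_0$ to one below it, forcing a de-escalation. So $U_{j+1}(\theta')\le U_{j+1}(\theta)$ as well.

It follows that $q=\sup_BU_j$ and $r=\sup_BU_{j+1}$ are finite, with $U_j\ge q$ on $A$ and $U_{j+1}\le r$ on $B$. Then $\Theta_0$ misses the nonempty open set $\{U_j<q,\ U_{j+1}>r\}$, contradicting its density. \qed

\bigskip
\noindent\textit{Proof of Theorem~\ref{grid}.} We use two standard results. The first is the FKG inequality: under a \TP\ mass function on a product of two finite chains, non-decreasing functions have nonnegative covariance (Fortuin, Kasteleyn and Ginibre, 1971). The second is that if all bounded continuous non-decreasing functions of a random vector have nonnegative covariances, then so do all its bounded measurable non-decreasing functions (Esary, Proschan and Walkup, 1967).

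\medskip
\noindent\textit{(a) implies (b).} Fix $k<K$ and any data. By (\ref{affine}), each observation contributes to the likelihood a log-concave function of $(1-t)U_k+tU_{k+1}$ with $t(1-t)\le0$. The likelihood is therefore a bounded, continuous, positive \TP\ function $L(U_k,U_{k+1})$. Round both coordinates up to multiples of $1/n$ and truncate them to $[-n,n]$. By (\ref{tp}), which extends to unbounded intervals, the rounded vector has a \TP\ mass function under the prior. It remains \TP\ after multiplication by $L$. Apply the FKG inequality and let $n\to\infty$. For bounded continuous non-decreasing functions $f,g$ of $(U_k,U_{k+1})$, this gives
\[
E_0(Lfg)\,E_0(L)\ge E_0(Lf)\,E_0(Lg),
\]
where $E_0$ is prior expectation. By the second result, every posterior $\Pi$ satisfies
\[
\cov_\Pi\{g_k,F_\theta(d_k)\}\ge0,\qquad\cov_\Pi\{g_k,F_\theta(d_{k+1})\}\ge0\qquad(k<K).
\]

Suppose that the design is at level $k$. If $k<K$, then $E_\Pi g_k\ge0$, and a DLT at $d_k$ cannot decrease this expectation. So the next level is at most $k$. If $k>1$, then $E_\Pi g_{k-1}<0$, and a non-DLT at $d_k$ cannot increase this expectation. Since $g_j\le g_{k-1}$ for $j<k$, the next level is at least $k$.

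\medskip
\noindent\textit{(b) implies (c).} Overdose control is an adjacent-level design.

\medskip
\noindent\textit{(c) implies (a).} Fix $k<K$, and write $V=F_\theta(d_k)$ and $W=F_\theta(d_{k+1})$, so that $V<W$. Let $P$ be the posterior given any data, and let $\widetilde P$ be the posterior after one further DLT at $d_k$. We claim that $\widetilde P(W>p)\ge P(W>p)$ for all $p\in(0,1)$.

Suppose that this fails for some $p$. Then $P(V>p)<P(W>p)$. Otherwise the two events would coincide almost surely, and a DLT at $d_k$ cannot lower the probability of $\{V>p\}$. Choose $\omega$ with
\[
\max\{P(V>p),\ \widetilde P(W>p)\}<\omega<P(W>p).
\]
Overdose control uses $d_k$ under $P$ and a higher level under $\widetilde P$, contradicting (c). This proves the claim. Integrating it over $p$ gives $\cov_P(V,W)\ge0$, which is equivalent to
\begin{equation}\label{minor}
E(VW)\,E\{(1-V)(1-W)\}\ge E\{V(1-W)\}\,E\{(1-V)W\}.
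\end{equation}

Let $X_n$ and $Y_n$ be the numbers of DLTs when $n$ patients are treated at each of $d_k$ and $d_{k+1}$. Let $w_{ij}>0$ be the prior predictive probability that $(X_n,Y_n)=(i,j)$. Apply (\ref{minor}) to the posterior after $i$ and $j$ DLTs among $n-1$ patients at the respective levels. The binomial coefficients cancel, leaving
\[
w_{i+1,j+1}\,w_{ij}\ge w_{i+1,j}\,w_{i,j+1}\qquad(0\le i,j<n).
\]
Multiplying these inequalities shows that all $2\times2$ minors of $(w_{ij})$ are nonnegative. Summing those shows that the law of $(X_n/n,Y_n/n)$ is \TP.

This law converges weakly to the prior law of $(V,W)$. The limit therefore satisfies (\ref{tp}) whenever the endpoints of the intervals are not atoms of the marginal laws. The general case follows by shifting all endpoints to the right by amounts that decrease to zero and avoid atoms. Since the logit is continuous and strictly increasing, $(U_k,U_{k+1})$ is \TP\ as well. \qed

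\section*{References}
\begingroup
\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Babb, J., Rogatko, A., and Zacks, S. (1998). Cancer phase I clinical trials: Efficient dose escalation with overdose control. \textit{Statistics in Medicine} \textbf{17}, 1103--1120.

Barczy, M. and P\'ales, Zs. (2024). Monotone representation and measurability of generalized $\psi$-estimators. arXiv:2412.02783.

Bartroff, J. and Lai, T. L. (2011). Incorporating individual and collective ethics into phase I cancer trial designs. \textit{Biometrics} \textbf{67}, 596--603. arXiv:1108.1223.

Bellini, F. and Bignozzi, V. (2015). On elicitable risk measures. \textit{Quantitative Finance} \textbf{15}, 725--733.

Cheung, Y. K. (2005). Coherence principles in dose-finding studies. \textit{Biometrika} \textbf{92}, 863--873.

Cheung, Y. K. (2010). Stochastic approximation and modern model-based designs for dose-finding clinical trials. \textit{Statistical Science} \textbf{25}, 191--201.

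D\"umbgen, L. and M\"osching, A. (2022). On stochastic orders and total positivity. arXiv:2209.07868.

Esary, J. D., Proschan, F., and Walkup, D. W. (1967). Association of random variables, with applications. \textit{Annals of Mathematical Statistics} \textbf{38}, 1466--1474.

Fissler, T. and Ziegel, J. F. (2019). Order-sensitivity and equivariance of scoring functions. \textit{Electronic Journal of Statistics} \textbf{13}, 1166--1211.

Fortuin, C. M., Kasteleyn, P. W., and Ginibre, J. (1971). Correlation inequalities on some partially ordered sets. \textit{Communications in Mathematical Physics} \textbf{22}, 89--103.

Nau, R. F. (1985). Should scoring rules be ``effective''? \textit{Management Science} \textbf{31}, 527--535.

Neuenschwander, B., Branson, M., and Gsponer, T. (2008). Critical aspects of the Bayesian approach to phase I cancer trials. \textit{Statistics in Medicine} \textbf{27}, 2420--2439.

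O'Quigley, J., Pepe, M., and Fisher, L. (1990). Continual reassessment method: A practical design for phase I clinical trials in cancer. \textit{Biometrics} \textbf{46}, 33--48.

Park, Y. and Liu, S. (2020). On the coherence of model-based dose-finding designs for drug combination trials. \textit{PLoS ONE} \textbf{15}, e0242561.

Quah, J. K.-H. and Strulovici, B. (2012). Aggregating the single crossing property. \textit{Econometrica} \textbf{80}, 2333--2348.

Tighiouart, M. and Rogatko, A. (2010). Dose finding with escalation with overdose control (EWOC) in cancer clinical trials. \textit{Statistical Science} \textbf{25}, 217--226.

Wages, N. A., Iasonos, A., O'Quigley, J., and Conaway, M. R. (2020). Coherence principles in interval-based dose finding. \textit{Pharmaceutical Statistics} \textbf{19}, 137--144.

Wheeler, G. M. (2018). Incoherent dose-escalation in phase I trials using the escalation with overdose control approach. \textit{Statistical Papers} \textbf{59}, 801--811.

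\endgroup
\end{document}
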